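\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\Kp}{K^{\mathrm{perf}}}
\newcommand{\mmin}{\mu_{\min}}
\newcommand{\mmax}{\mu_{\max}}
\newcommand{\bmin}{\bar{\mu}_{\min}}
\newcommand{\bmax}{\bar{\mu}_{\max}}
\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}
\newenvironment{stmt}[1]{\par\bigskip{\bf #1}\ \itshape}{\par\bigskip}

\begin{document}
\title[Strong semistability and inseparable covers]{On the number of Frobenius
pull-backs needed to test strong semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal polarized projective variety of dimension at least $2$ in
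characteristic $p>0$, with Frobenius morphism $F$. We determine how many Frobenius
pull-backs are needed to decide whether a vector bundle on $X$ is strongly semistable.
\begin{enumerate}
\item Semistability of $F^{e*}E$ implies strong semistability of $E$, for all $E$,
if and only if $F^e$ factors through a normal variety $Y$ with
$\mmax(\Omega_Y)\leq 0$.
\item In particular the converse of the theorem of Mehta and Ramanathan holds: if
$\mmax(\Omega_X)>0$, then some stable vector bundle on $X$ is destabilized by $F$.
\item Every integer $e\geq 0$ is the optimal bound for some smooth polarized
rational surface.
\end{enumerate}
\end{abstract}
\maketitle

\heading{Introduction}

Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed
field $k$ of characteristic $p>0$, with function field $K$ and absolute Frobenius
morphism $F:X\ra X$. We fix an ample divisor $H$. Stability always means slope
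stability with respect to $H$, and finite covers of $X$ are polarized by the
pull-back of $H$. A torsion-free sheaf $E$ is {\em strongly semistable} if
$F^{e*}E$ is semistable for all $e\geq 0$.

Two general theorems control this infinite sequence of conditions. Mehta and
Ramanathan (\cite{MR} Theorem 2.1) proved that every semistable sheaf is strongly
semistable if $\mmax(\Omega_X)\leq 0$. Langer (\cite{La1} Theorem 2.7) proved, with no
assumption on $\Omega_X$, that for each $E$ there is an integer $e$ such that the
Harder-Narasimhan filtration of $F^{e*}E$ has strongly semistable quotients. Is the
condition of Mehta and Ramanathan necessary? More generally, on which varieties can
Langer's integer $e$ be chosen independently of $E$? To our knowledge both
questions were open for $n\geq 2$. Our main result answers them.

\begin{stmt}{Theorem 1}
Assume $n\geq 2$ and let $e\geq 0$. The following conditions are equivalent.
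\begin{enumerate}
\item[(a)] If $E$ is a vector bundle and $F^{e*}E$ is stable, then $F^{(e+1)*}E$ is
semistable.
\item[(b)] If $E$ is a torsion-free sheaf and $F^{e*}E$ is semistable, then $E$ is
strongly semistable.
\item[(c)] For every torsion-free sheaf $E$, the Harder-Narasimhan filtration of
$F^{e*}E$ has strongly semistable quotients.
\item[(d)] There is a field $K\subset L\subset K^{1/p^e}$ such that the normalization
$Y$ of $X$ in $L$ satisfies $\mmax(\Omega_Y)\leq 0$.
\end{enumerate}
\end{stmt}

So the theorem of Mehta and Ramanathan, applied on a purely inseparable cover, is the
only possible source of a uniform bound. For $e=0$ the restriction on the dimension
is not needed, and we obtain the

\begin{stmt}{Corollary}
For any $n\geq 1$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\mmax(\Omega_X)\leq 0$.
\item[(b)] $F^*E$ is semistable for every stable vector bundle $E$ on $X$.
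\item[(c)] The tensor product of any two semistable vector bundles on $X$ is
semistable.
\end{enumerate}
\end{stmt}

We call the least $e$ satisfying condition (c) of Theorem 1 the {\em Frobenius depth}
$\fd(X,H)$, and we put $\fd(X,H)=\infty$ if there is none. When the depth is finite,
there is a canonical cover $Y$, which can be recognized from differential forms alone.

\begin{stmt}{Theorem 2}
Assume $\fd(X,H)<\infty$. Then there is a unique finite purely inseparable extension
$L$ of $K$ such that the normalization $Y$ of $X$ in $L$ satisfies
$$\mmax(\Omega_Y)\leq 0\qquad\text{and}\qquad \mmin(\Omega_{Y/X})>0 .$$
It is contained in every finite purely inseparable extension satisfying the first
inequality, and $\fd(X,H)$ is the least $e$ with $L\subset K^{1/p^e}$.
\end{stmt}

Here $\mmin(0)=+\infty$. In section 6 we use these theorems to show that every finite
depth occurs on a smooth rational surface. We also give normal Fano varieties and
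normal canonically polarized varieties of depth $1$. The depth is infinite if $X$ is
smooth with ample cotangent bundle, or if $X$ maps onto a smooth curve of genus at
least $2$.

\bigskip

The proofs rest on a description of the fields of definition of the filtrations in
Langer's theorem. Call a purely inseparable cover $\rho:Y\ra X$ {\em positive} if all
Frobenius pull-backs of $\Omega_{Y/X}$ have positive minimal slope. Each field of
definition gives a positive cover (Proposition 2.1). Conversely, if $\rho$ is positive,
the adjunction map $\rho^*\rho_*W\ra W$ detects the quotients of minimal slope of
$\rho_*W$ (Proposition 2.2). For $W=\cO_Y$ this produces a sheaf on $X$ whose
filtration is not defined below $Y$. For arbitrary $W$ it shows that on a largest
positive cover all semistable sheaves are strongly semistable, and a foliation
argument then gives $\mmax(\Omega_Y)\leq 0$. The direct images are in general neither
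semistable nor locally free. In section 4 we realize them as quotients of explicit
vector bundles which remain stable for a prescribed number of Frobenius pull-backs.

\bigskip

For curves the Corollary is known. The first Frobenius-destabilized bundles in every
genus $g\geq 2$ are due to Gieseker \cite{Gi}. Their existence on every curve of genus
$g\geq 2$ was proved in \cite{LasP} Theorem A.4 and in \cite{LP} Theorem 1. The use of
adjunction to destabilize Frobenius direct images and their subbundles is found in
\cite{JRXY} section 3 and \cite{LP} section 2. If $X$ is smooth of any dimension with
$\deg\omega_X>0$, then $F_*\cO_X$ has positive slope (\cite{Su} Lemma 4.2), and the same
device gives a Frobenius-destabilized stable subsheaf. Sun \cite{Su} proved that
$F_*\cO_X$ is itself stable if in addition all truncated symmetric powers of $\Omega_X$
are stable. These results concern the first Frobenius pull-back, and they do not apply
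when $\deg\omega_X\leq 0$. The study of instability flags through their fields of
definition goes back to Ramanan and Ramanathan \cite{RR}.

\heading{\S 1 The strong Harder-Narasimhan filtration.}

All sheaves are coherent. An open subset is {\em big} if its complement has
codimension at least $2$. The degree, the slopes $\mu$, $\mmin$, $\mmax$, and the
Harder-Narasimhan filtration of a sheaf are by definition those of its quotient by
the torsion subsheaf. For a torsion sheaf we put $\mmin=+\infty$ and $\mmax=-\infty$.
Slopes depend only on the restriction to a big open subset. In computing them we may
therefore assume that our varieties are smooth, that torsion-free sheaves are locally
free, and that finite surjective morphisms are flat.

Fix a perfect closure $\Kp$ of $K$. By an {\em extension} we mean a field
$K\subset L\subset\Kp$ which is finite over $K$. We write $\rho_L:X_L\ra X$ for the
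normalization of $X$ in $L$, and $E_L$ for $\rho_L^*E$. Degrees on $X_L$ are taken with
respect to $\rho_L^*H$ and divided by $[L:K]$, so that $\mu(E_L)=\mu(E)$. For
$L=K^{1/p^e}$ the morphism $\rho_L$ is identified with $F^e$, and the slopes of $E_L$
are those of $F^{e*}E$ divided by $p^e$. Every extension lies in some $K^{1/p^e}$. Hence
$E$ is strongly semistable if and only if all the $E_L$ are semistable.

We use the following results of Langer and of Ramanan and Ramanathan.

\begin{stmt}{Theorem 1.1}
\begin{enumerate}
\item[(a)] For every torsion-free sheaf $E$ there is an integer $e$ such that the
Harder-Narasimhan filtration of $F^{e*}E$ has strongly semistable quotients.
\item[(b)] The tensor product of two strongly semistable sheaves is strongly semistable.
\end{enumerate}
\end{stmt}

These are \cite{La1} Theorems 2.7 and 6.1; part (b) goes back to \cite{RR}. In
\cite{La1} the variety is smooth, but the polarization need only be nef. The normal case
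follows by pulling back to a smooth projective generically \'etale alteration
(\cite{dJ} Theorem 4.1). Indeed, contracted divisors have degree $0$, and
Harder-Narasimhan filtrations commute with finite separable pull-back. See also
\cite{JLR} for slope stability on normal varieties.

By (a) the numbers $\mmin(E_L)$ and $\mmax(E_L)$ are independent of $L$ for $L$ large. We
denote these values by $\bmin(E)$ and $\bmax(E)$. They do not change when $E$ is replaced
by $E_L$, and $\bmin(E)\leq\mmin(E)$.

\begin{stmt}{Lemma 1.2}
\begin{enumerate}
\item[(a)] $\bmax(E^*)=-\bmin(E)$ and $\bmin(E\otimes E')=\bmin(E)+\bmin(E')$.
\item[(b)] If $E'\ra E\ra E''\ra 0$ is exact, then
$$\min\{\bmin(E'),\bmin(E'')\}\leq\bmin(E)\leq\bmin(E'').$$
\end{enumerate}
\end{stmt}

\begin{proof}
Part (a) follows from Theorem 1.1. For (b), pull back to a large extension $L$. The second
inequality is then clear. For the first, note that the last Harder-Narasimhan quotient of
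$E_L$ receives a nonzero map from $E'_L$ or from $E''_L$.
\end{proof}

Let $E$ be torsion-free with generic fibre $E_\eta$. For all large $L$ the
Harder-Narasimhan filtrations of the $E_L$ define one and the same flag of subspaces of
$E_\eta\otimes_K\Kp$, the {\em strong Harder-Narasimhan flag}. Let $K(E)$ be the smallest
extension over which this flag is defined. Explicitly, choose a $K$-basis of $E_\eta$ and
represent each subspace of the flag by a matrix in reduced echelon form. Then $K(E)$ is
generated over $K$ by the entries of these matrices.

\begin{stmt}{Lemma 1.3}
The Harder-Narasimhan filtration of $E_L$ has strongly semistable quotients if and only if
$K(E)\subset L$.
\end{stmt}

\begin{proof}
If the quotients are strongly semistable, the filtration pulls back to the
Harder-Narasimhan filtration over every larger extension. So the flag is defined over $L$.
Conversely, if the flag is defined over $L$, it determines a filtration of $E_L$ by
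saturated subsheaves. For large $M\supset L$ its pull-back agrees on a big open subset with
the Harder-Narasimhan filtration of $E_M$. Hence its quotients are strongly semistable with
decreasing slopes.
\end{proof}

When indexed by slopes, the flag of $E\oplus E'$ is the direct sum of the flags of $E$ and
$E'$. Thus $K(E\oplus E')$ is the compositum of $K(E)$ and $K(E')$, and
$$K^+=\bigcup_E K(E)$$
is a subfield of $\Kp$. By Lemma 1.3,
\begin{equation}\label{depth}
\fd(X,H)\leq e\quad\Longleftrightarrow\quad K^+\subset K^{1/p^e}.
\end{equation}

\heading{\S 2 Direct images under positive covers.}

An extension $L$ is called {\em positive} if $\bmin(\Omega_{X_L/X})>0$. By our conventions
$K$ itself is positive.

\begin{stmt}{Proposition 2.1}
For every torsion-free sheaf $E$ on $X$ the extension $K(E)$ is positive.
\end{stmt}

\begin{proof}
Put $L=K(E)$ and $Y=X_L$. Let $0=E_0\subset E_1\subset\dots\subset E_l=E_L$ be the
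Harder-Narasimhan filtration. Its quotients are strongly semistable by Lemma 1.3. A local
section $D$ of $T_{Y/X}=\Omega_{Y/X}^*$ is an $\cO_X$-linear derivation of $\cO_Y$, and it
acts on $E_L=\cO_Y\otimes_{\cO_X}E$ by $D\otimes 1$. The induced maps $E_i\ra E_L/E_i$ are
$\cO_Y$-linear. On a big open subset we thus get a homomorphism
$$T_{Y/X}\lra\bigoplus_{0<i<l}E_i^*\otimes(E_L/E_i).$$

This homomorphism is injective. Indeed, suppose that $D\in\mathrm{Der}_K(L)$ preserves the
generic fibre of each $E_i$, and let $v$ be a vector of the reduced echelon basis of one of
these spaces. Then $Dv$ lies in the same space and all its pivot coordinates vanish. So
$Dv=0$. The coordinates of the vectors $v$ generate $L$ over $K$, hence $D=0$.

By Lemma 1.2 (a) we have
$$\bmax\big(E_i^*\otimes(E_L/E_i)\big)=\mu(E_{i+1}/E_i)-\mu(E_i/E_{i-1})<0.$$
Therefore $\bmax(T_{Y/X})<0$, which is the assertion.
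\end{proof}

The filtration in the next proof is, when $\rho=F$, the canonical filtration of \cite{JRXY}
section 5 and \cite{Su} section 3.

\begin{stmt}{Proposition 2.2}
Let $L$ be a positive extension and write $\rho:Y\ra X$ for $\rho_L$. Let $W$ be a nonzero
torsion-free sheaf on $Y$ and put $V=\rho_*W$. Then
$$\bmin(V)=\bmin(W).$$
Moreover, for every extension $M\supset L$, every torsion-free quotient of $V_M$ of slope
$\bmin(V)$ factors through the map $V_M\ra W_M$ given by adjunction.
\end{stmt}

\begin{proof}
Since $\rho$ is a homeomorphism, we regard all sheaves as living on one space. The sheaf
$\rho^*V=\cO_Y\otimes_{\cO_X}W$ is a module over $\cO_Y\otimes_{\cO_X}\cO_Y$. Let $I$ be the
kernel of the multiplication map of this algebra to $\cO_Y$. Then $I/I^2=\Omega_{Y/X}$. The
ideal $I$ is generated by the elements $1\otimes y-y\otimes 1$, and $y^{p^e}\in\cO_X$ for
large $e$, so $I$ is nilpotent.

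Put $V^l=I^l\cdot\rho^*V$. This is a finite filtration of $\rho^*V$, the adjunction map
identifies $V^0/V^1$ with $W$, and $V^l/V^{l+1}$ is a quotient of
$\Omega_{Y/X}^{\otimes l}\otimes W$. As $L$ is positive, Lemma 1.2 gives
\begin{equation}\label{kernel}
\bmin(V^1)\geq\bmin(\Omega_{Y/X})+\bmin(W)>\bmin(W).
\end{equation}
Lemma 1.2 (b), applied to $V^1\ra\rho^*V\ra W\ra 0$, now shows that $\bmin(V)=\bmin(W)$.

Let $Q$ be a torsion-free quotient of $V_M$ of this slope. Since $\mu(Q)\leq\mmin(V_M)$, the
sheaf $Q$ is semistable. By \eqref{kernel} we have $\mmin(V^1_M)>\mu(Q)$. Hence the map
$V^1_M\ra Q$ is zero, and $Q$ is a quotient of $W_M$.
\end{proof}

\begin{stmt}{Corollary 2.3}
Let $L$ be a positive extension and $V=\rho_{L*}\cO_{X_L}$. For every extension $M$ we have
$\mmin(V_M)\geq 0$, with equality if and only if $L\subset M$. In particular $L\subset K(V)$,
and $K^+$ is the union of all positive extensions.
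\end{stmt}

\begin{proof}
By Proposition 2.2 we have $\mmin(V_M)\geq\bmin(V)=0$. If $L\subset M$, then $\cO_{X_M}$ is a
quotient of $V_M$, so equality holds.

Conversely, suppose that $V_M$ has a nonzero torsion-free quotient $Q$ of slope $0$. By
Proposition 2.2 its pull-back to the compositum $LM$, taken modulo torsion, is a quotient of
$\cO_{X_{LM}}$. So $Q$ has rank $1$. At the generic point the map $V_M\ra Q$ is given by a
nonzero $K$-linear map $\ell:L\ra M$, and its $LM$-linear extension is proportional to the
multiplication map $L\otimes_KLM\ra LM$. Hence $y=\ell(y)/\ell(1)\in M$ for all $y\in L$.

For $M=K(V)$ we have $\mmin(V_M)=\bmin(V)=0$ by Lemma 1.3, so $L\subset K(V)$. The last
assertion follows from this and Proposition 2.1.
\end{proof}

\begin{stmt}{Corollary 2.4}
If $K^+$ is finite over $K$, then it is a positive extension, and every semistable sheaf on
$X_{K^+}$ is strongly semistable.
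\end{stmt}

\begin{proof}
Put $L=K^+$. It is the compositum of finitely many fields $K(E_i)$, hence equal to
$K(\bigoplus E_i)$, hence positive. Let $W$ be semistable on $X_L$ and put $V=\rho_{L*}W$. Since
$K(V)\subset L$, the sheaf $V_L$ has a torsion-free quotient of slope $\bmin(V)$. By Proposition
2.2 this is a quotient of $W$ of slope $\bmin(W)$. Semistability of $W$ gives
$\bmin(W)\geq\mu(W)$, so $W$ is strongly semistable.
\end{proof}

\heading{\S 3 Existence of Frobenius-destabilized sheaves.}

Let $T_X=\Omega_X^*$. We first describe the positive extensions contained in $K^{1/p}$. The local
computation in the proof is standard in the theory of quotients by foliations (see \cite{Ek}).

\begin{stmt}{Lemma 3.1}
Let $K\subset L\subset K^{1/p}$, and let $\cF\subset T_X$ be the saturated subsheaf of derivations
vanishing on $L^p$. Then $[L:K]=p^{\,n-\rk\cF}$, and $L$ is positive if and only if
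$\bmax(T_X/\cF)<0$.
\end{stmt}

\begin{proof}
Put $Y=X_L$ and write $F=\rho_L\circ f$, where $f:X\ra Y$ is given on functions by $y\mapsto y^p$.
This factorization corresponds to the tower $K^p\subset L^p\subset K$. Let $[K:L^p]=p^s$, so that
$[L:K]=p^{n-s}$. Consider the exact sequence
$$f^*\Omega_{Y/X}\lra\Omega_X\lra\Omega_f\lra 0,$$
where $\Omega_f$ is the sheaf of relative differentials of $f$. The three terms have ranks $n-s$,
$n$ and $s$, so the first map is generically injective. Moreover $\Omega_f^*=\cF$, whence
$s=\rk\cF$.

We claim that $\Omega_f$ is free at each point of codimension $1$. Let $A'\subset A$ be the
corresponding local rings of $Y$ and $X$, with residue fields $\kappa'\subset\kappa$. They are
discrete valuation rings, $A$ is finite over $A'$, and $A^p\subset A'$. So the ramification index
$\epsilon$ is $1$ or $p$, and $\epsilon\,[\kappa:\kappa']=p^s$. Take lifts to $A$ of a $p$-basis of
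$\kappa$ over $\kappa'$, together with a uniformizer of $A$ if $\epsilon=p$. These are $s$ elements,
and by Nakayama's lemma they generate $A$ as an $A'$-algebra. Thus the module $\Omega_{A/A'}$ of rank
$s$ has $s$ generators, and it is free.

It follows that on a big open subset $\Omega_f=\cF^*$, and that $f^*\Omega_{Y/X}$ modulo torsion is
isomorphic there to $(T_X/\cF)^*$. This proves the lemma.
\end{proof}

In the next proposition the implication (a) $\Rightarrow$ (b) is the theorem of Mehta and
Ramanathan. We include its short proof, since we need it for normal varieties. In the converse
direction, the construction of a foliation from the Harder-Narasimhan filtration of $T_X$ is a
method of Miyaoka \cite{Mi}.

\begin{stmt}{Proposition 3.2}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\mmax(\Omega_X)\leq 0$.
\item[(b)] Every semistable sheaf on $X$ is strongly semistable.
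\item[(c)] $F^*E$ is semistable for every stable reflexive sheaf $E$ of rank at most $p^n$.
\end{enumerate}
\end{stmt}

\begin{proof}
(a) $\Rightarrow$ (b). Suppose that $E$ is semistable, not strongly semistable, and of minimal rank
with these properties. Replacing $E$ by a Frobenius pull-back, we may assume that $F^*E$ is not
semistable. The Harder-Narasimhan quotients of $F^*E$ have smaller rank, so they are strongly
semistable. By Lemma 1.3 we get $K\neq K(E)\subset K^{1/p}$. Proposition 2.1 and Lemma 3.1 then give
a nonzero torsion-free quotient of $T_X$ of negative degree. This contradicts (a).

The implication (b) $\Rightarrow$ (c) is clear.

(c) $\Rightarrow$ (a). Using Jordan-H\"older filtrations we see that $F^*$ preserves semistability in
rank at most $p^n$. Hence
\begin{equation}\label{small}
K(E)=K\qquad\text{for every torsion-free $E$ with } \rk E\leq p^n .
\end{equation}
In particular the Harder-Narasimhan quotients of $T_X$ are strongly semistable.

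Suppose that $\mmax(\Omega_X)>0$, that is, $\mmin(T_X)<0$. Let $\cF$ be the term of the
Harder-Narasimhan filtration of $T_X$ which comprises the quotients of slope $\geq 0$; it may be
zero. Then $\cF\neq T_X$ and
$$\bmin(\cF)\geq 0>\bmax(T_X/\cF).$$
The Lie bracket induces an $\cO_X$-linear map $\cF\otimes\cF\ra T_X/\cF$, which vanishes by Lemma
1.2 (a). The $p$-th power then induces an $\cO_X$-linear map $F^*\cF\ra T_X/\cF$, which vanishes
because $\mmin(F^*\cF)\geq 0$. So the generic fibre of $\cF$ is a $K$-subspace of
$\mathrm{Der}_{K^p}(K)$ closed under brackets and $p$-th powers. By Jacobson's theorem \cite{Ja}
such a subspace equals $\mathrm{Der}_{K'}(K)$ for a field $K^p\subset K'\subset K$.

Put $L=K'^{1/p}$. By Lemma 3.1 the extension $L$ is positive and $1<[L:K]\leq p^n$. The sheaf
$V=\rho_{L*}\cO_{X_L}$ has rank $[L:K]$, and $L\subset K(V)$ by Corollary 2.3. This contradicts
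\eqref{small}.
\end{proof}

\heading{\S 4 Stable vector bundles with a prescribed quotient.}

In this section we assume $n\geq 2$, and $q$ always stands for $p^e$. Our aim is Proposition 4.5.

Replacing $H$ by a multiple, we may assume that $\cO(1)=\cO_X(H)$ is very ample. Put $\delta=H^n$,
$R_t=H^0(X,\cO(t))$ and $R=\bigoplus_{t\geq 0}R_t$. Choose $x_0,\dots,x_n\in R_1$ without common
zeros. They define a finite surjective morphism $\pi:X\ra\PP^n$, and $R$ is a finitely generated
torsion-free graded module over the polynomial ring $P=k[x_0,\dots,x_n]$. So $R$ embeds in a graded
free $P$-module of finite rank. We can therefore fix finitely many $P$-linear maps $\tau:R\ra P$ with
zero common kernel, and an integer $c\geq 0$, such that $\deg\tau(w)\leq t+c$ for all $w\in R_t$.

Let $u\geq 0$ be an integer. We say that monomials $h_1,\dots,h_N\in P$ are {\em $u$-separated} if
any two of them differ by more than $u+c$ in the exponent of some variable.

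\begin{stmt}{Lemma 4.1}
Let $h_1,\dots,h_N$ be $u$-separated monomials. Let $w_1,\dots,w_N\in R_{qu}$, not all zero, and put
$w=\sum h_j^qw_j$.
\begin{enumerate}
\item[(a)] We have $w\neq 0$.
\item[(b)] If all exponents in the $h_j$ are less than $d-u-c$, then
$w\notin(x_0^{qd},\dots,x_n^{qd})R$.
\end{enumerate}
\end{stmt}

\begin{proof}
Choose one of the maps $\tau$ which does not kill all the $w_j$. The polynomials $\tau(w_j)$ have
degree at most $q(u+c)$. Hence no two of the polynomials $h_j^q\tau(w_j)$ have a monomial in common,
and their sum $\tau(w)$ is nonzero. In case (b) all exponents in $\tau(w)$ are less than $qd$, so
$\tau(w)\notin(x_0^{qd},\dots,x_n^{qd})P$.
\end{proof}

\begin{stmt}{Lemma 4.2}
Let $B$ be a vector bundle and $\lambda$ a real number. There is an integer $a\geq 0$ with the
following property. For every $e$ and every nonzero reflexive subsheaf $S\subset F^{e*}B$ with
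$\mu(S)\geq q\lambda$, the sheaf $S(qa)$ is generically generated by its global sections.
\end{stmt}

\begin{proof}
Embed $B$ in a sum of copies of $\cO(t)$ with $t\geq 0$, and take
$a\geq(t\delta+|\lambda|)\rk B$. Let $s=\rk S$. A suitable coordinate projection embeds $S$ in
$A=\cO(qt)^{\oplus s}$. The determinant of this embedding vanishes on an effective Weil divisor $D$ of
degree $sqt\delta-\deg S\leq qa$. The divisor $\pi_*D$ on $\PP^n$ has the same degree, and
$\pi^*\pi_*D\geq D$. So there is a nonzero form $w\in P$ of degree $qa$ whose divisor on $X$ contains
$D$. By Cramer's rule the image of $w:A\ra A(qa)$ lies in $S(qa)$ at all points of codimension $1$,
hence everywhere, as $S$ is reflexive. Since $A$ is globally generated, the lemma follows.
\end{proof}

\begin{stmt}{Lemma 4.3}
Let $d\geq 1$, let $f_0,\dots,f_n\in R_d$ have no common zeros, and let $G$ be the kernel of
$(f_0,\dots,f_n):\cO^{\oplus(n+1)}\ra\cO(d)$. Then every nonzero subsheaf $S\subset G$ satisfies
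$\deg S\leq-d\delta$.
\end{stmt}

\begin{proof}
The $f_i$ define a finite surjective morphism $\psi:X\ra\PP^n$, and
$G=\psi^*(\Omega_{\PP^n}(1))$. We may assume that $S$ is saturated. It is then a subbundle of $G$ over
a big open subset $X^\circ$ of the smooth locus. The closed set $Z=\psi(X\setminus X^\circ)$ has
codimension at least $2$. Fix a closed point $y\notin Z$. A general line $\ell$ through $y$ misses $Z$.
Moreover, for each of the finitely many $x\in\psi^{-1}(y)$, the fibre of $S$ at $x$ does not annihilate
the tangent direction of $\ell$.

On $\ell$ we have the exact sequence
$$0\lra\cO_\ell^{\oplus(n-1)}\lra\Omega_{\PP^n}(1)|_\ell\lra\Omega_\ell(1)=\cO_\ell(-1)\lra 0 .$$
Each irreducible component $C$ of $\psi^{-1}(\ell)$ is a curve in $X^\circ$ mapping onto $\ell$, so it
meets $\psi^{-1}(y)$. On the normalization of $C$ the map $S\ra\psi^*\cO_\ell(-1)$ is therefore nonzero,
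and its kernel is a subsheaf of a trivial bundle. Hence $\deg S|_C\leq-d\,H\cdot C$. Now
$\psi^{-1}(\ell)$ is a complete intersection of $n-1$ divisors in $|dH|$. Summing over its components
with their multiplicities, we obtain $d^{n-1}\deg S\leq-d^n\delta$.
\end{proof}

We first replace a torsion-free sheaf by a vector bundle with the same minimal slopes.

\begin{stmt}{Proposition 4.4}
For every nonzero torsion-free sheaf $V$ there are a vector bundle $V'$ and a surjection $V'\ra V$ such
that
$$\mmin(F^{e*}V')=\mmin(F^{e*}V)\qquad\text{for all } e\geq 0 .$$
\end{stmt}

\begin{proof}
Choose a vector bundle $U_0$ with a surjection onto $V$. Choose $t\geq 0$ and maps
$\sigma_1,\dots,\sigma_N:\cO(-t)\ra U_0$ whose images generate its kernel. Put
$U=U_0\oplus\cO(-t)^{\oplus(n+1)}$, and extend the surjection to $U$ by zero on the second summand. Let
$a$ be given by Lemma 4.2 for $B=U^*$ and $\lambda=-\mu(V)$. Put
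$$u=a+t,\qquad v=u+c+1,\qquad d=(N+1)v,\qquad h_j=x_0^{jv}x_1^{d-jv}.$$
The monomials $h_1,\dots,h_N,x_0^d,\dots,x_n^d$ are $u$-separated. The map
$$\sigma=\Big(\sum_jh_j\sigma_j,\ x_0^d,\dots,x_n^d\Big):\cO(-t-d)\lra U$$
vanishes nowhere. So its cokernel $V'$ is a vector bundle, and $V'$ surjects onto $V$.

Let $Q$ be the last Harder-Narasimhan quotient of $F^{e*}V'$. Then
$\mu(Q)\leq\mmin(F^{e*}V)\leq q\mu(V)$, and it suffices to show that $Q$ is a quotient of $F^{e*}V$. By
Lemma 4.2, applied to $Q^*\subset F^{e*}U^*$, the maps $\ell:Q\ra\cO(qa)$ have zero common kernel.

Fix such a map $\ell$ and regard it as defined on $F^{e*}U$. Composing it with the $F^{e*}\sigma_j$, and
with the inclusions of the $n+1$ summands $\cO(-qt)$, we get elements $w_j$ and $w'_i$ of $R_{qu}$. The
equation $\ell\circ F^{e*}\sigma=0$ reads
$$\sum_jh_j^qw_j+\sum_ix_i^{qd}w'_i=0 .$$
By Lemma 4.1 (a) all $w_j$ and $w'_i$ vanish. As this holds for every $\ell$, the images of the
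$F^{e*}\sigma_j$ and the summands $\cO(-qt)$ map to zero in $Q$. They generate the kernel of
$F^{e*}U\ra F^{e*}V$, and the proof is complete.
\end{proof}

\begin{stmt}{Proposition 4.5}
Let $V$ be a nonzero torsion-free sheaf and let $\alpha<\beta$ be real numbers. There is a vector bundle
$E$ with $\alpha<\mu(E)<\beta$, which surjects onto $V$ and satisfies, for every $e\geq 0$,
$$\mmin(F^{e*}V)>q\mu(E)\quad\Longrightarrow\quad F^{e*}E\ \text{ is stable}.$$
\end{stmt}

\begin{proof}
By Proposition 4.4 we may assume that $V$ is a vector bundle. Adding to $V$ line bundles of degree at
least $\mu(V)$ does not change the numbers $\mmin(F^{e*}V)$. So we may also assume that $r=\rk V$
satisfies $\delta/(r+n)<\beta-\alpha$. Choose an integer $b$ such that
$$\lambda=\frac{\deg V-b\delta}{r+n}$$
lies strictly between $\alpha$ and $\beta$. Choose an embedding
$(\varphi_1,\dots,\varphi_N):V\ra\cO(t)^{\oplus N}$ with $t\geq 0$. Let $a$ be given by Lemma 4.2 for $B=V$
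and this $\lambda$, and put $u=a+t$ and $v=u+c+1$.

Now let $m$ be a large integer and put $d=nm+b$. For $1\leq j\leq N$ define
$$h_j=x_0^{m_j}x_1^{m+d-t-m_j},\qquad m_j=\Big\lfloor\frac{m+d}{2}\Big\rfloor+jv .$$
These monomials have degree $m+d-t$ and are $u$-separated. Their exponents of $x_0$ and $x_1$ differ from
$\frac{n+1}{2}m$ by a bounded amount, and $\frac{n+1}{2}<n$ because $n\geq 2$. So we can fix $m\geq 0$ so
large that all these exponents are nonnegative and less than $d-u-c$, and that
\begin{equation}\label{large}
(m+b-rt)\,\delta>(r+n)|\lambda| .
\end{equation}
Let $E$ be the kernel of the surjection
$$\Big(\sum_jh_j\varphi_j,\ x_0^d,\dots,x_n^d\Big):V\oplus\cO(m)^{\oplus(n+1)}\lra\cO(m+d).$$
It is a vector bundle of rank $r+n$ and degree $\deg V-b\delta$, so $\mu(E)=\lambda$. There is an exact
sequence
$$0\lra G\lra E\lra V\lra 0,$$
where $G$ is the kernel of $\cO(m)^{\oplus(n+1)}\ra\cO(m+d)$ and has rank $n$.

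Suppose that $F^{e*}E$ is not stable. Then it has a nonzero proper saturated subsheaf $S$ with
$\mu(S)\geq q\lambda$. Note that $S$ is reflexive. Put $S_1=S\cap F^{e*}G$ and $s_1=\rk S_1$. We distinguish
three cases.

\medskip
(i) $s_1=0$. Then $S$ embeds in $F^{e*}V$, and by Lemma 4.2 the sheaf $S(qa)$ has a nonzero section. Write it
as $(z,g_0,\dots,g_n)$, where $z$ is a nonzero section of $(F^{e*}V)(qa)$ and $g_i\in R$. The elements
$w_j=(F^{e*}\varphi_j)(z)\in R_{qu}$ are not all zero, and
$$\sum_jh_j^qw_j+\sum_ix_i^{qd}g_i=0 .$$
This contradicts Lemma 4.1 (b).

\medskip
(ii) $0<s_1<n$. Lemma 4.3, applied to the forms $x_i^{qd}$ and the sheaf $S_1(-qm)$, gives
$$\deg S_1\leq q(s_1m-d)\delta\leq-q(m+b)\delta .$$
The sheaf $S/S_1$ has rank at most $r$ and embeds in $\cO(qt)^{\oplus N}$, so its degree is at most
$qrt\delta$. By \eqref{large} we get $\deg S<-q(r+n)|\lambda|$. This contradicts $\mu(S)\geq q\lambda$.

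\medskip
(iii) $s_1=n$. Since $S$ is saturated, it contains $F^{e*}G$. So $F^{e*}E/S$ is a nonzero torsion-free quotient
of $F^{e*}V$ of slope at most $q\lambda$.

\medskip
Only case (iii) can occur, and it gives $\mmin(F^{e*}V)\leq q\mu(E)$, as required.
\end{proof}

\heading{\S 5 Proofs of Theorems 1 and 2.}

If an extension $L$ satisfies $\mmax(\Omega_{X_L})\leq 0$, then by Proposition 3.2 all semistable sheaves on
$X_L$ are strongly semistable. So Lemma 1.3 shows that
\begin{equation}\label{contains}
\mmax(\Omega_{X_L})\leq 0\quad\Longrightarrow\quad K^+\subset L .
\end{equation}
On the other hand, Corollary 2.4 and Proposition 3.2 give
\begin{equation}\label{finite}
[K^+:K]<\infty\quad\Longrightarrow\quad\mmax(\Omega_{X_{K^+}})\leq 0 .
\end{equation}

\bigskip

{\bf Proof of Theorem 1.} The equivalence of (c) and (d) follows from \eqref{depth}, \eqref{contains} and
\eqref{finite}. The implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) are clear.

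Suppose that (c) fails. By \eqref{depth} and Proposition 2.1 there is a positive extension
$L\not\subset K^{1/p^e}$. Let $j\geq e$ be the largest integer with $L\not\subset K^{1/p^j}$, and put
$V=\rho_{L*}\cO_{X_L}$. By Corollary 2.3,
$$\mmin(F^{j*}V)>0\qquad\text{and}\qquad\mmin(F^{(j+1)*}V)=0 .$$
Apply Proposition 4.5 with $\alpha=0$ and $\beta=p^{-j}\mmin(F^{j*}V)$. We obtain a vector bundle $E$ of
positive slope, surjecting onto $V$, such that $F^{j*}E$ is stable. The bundle $F^{(j+1)*}E$ has positive slope
and a torsion-free quotient of slope $0$, so it is not semistable. Hence (a) fails for the vector bundle
$F^{(j-e)*}E$. \qed

\bigskip

{\bf Proof of the Corollary.} The implication (a) $\Rightarrow$ (c) follows from Proposition 3.2 and Theorem
1.1 (b). Assume (c) and let $E$ be a stable vector bundle. Then $E^{\otimes p}$ is semistable. Its quotient
$\mathrm{Sym}^pE$ and the subbundle $F^*E\subset\mathrm{Sym}^pE$ have the same slope as $E^{\otimes p}$, so they
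are semistable. This gives (b). Finally, (b) $\Rightarrow$ (a) is the case $e=0$ of Theorem 1 if $n\geq 2$. If
$n=1$, it is contained in Proposition 3.2, because reflexive sheaves are then locally free. \qed

\bigskip

{\bf Proof of Theorem 2.} By \eqref{depth} the field $K^+$ is finite over $K$. It satisfies the first inequality
by \eqref{finite} and the second by Corollary 2.4. Any extension $L$ satisfying the first inequality contains
$K^+$ by \eqref{contains}. Moreover $\bmin=\mmin$ on $X_L$ by Proposition 3.2. So if $L$ also satisfies the
second inequality, it is positive, and $L\subset K^+$ by Corollary 2.3. This proves uniqueness. The formula for
$\fd(X,H)$ is \eqref{depth}. \qed

\heading{\S 6 Examples.}

\begin{stmt}{Proposition 6.1}
For every integer $e\geq 0$ there are a smooth projective rational surface $X$ and an ample divisor $H$ with
$\fd(X,H)=e$.
\end{stmt}

\begin{proof}
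For $e=0$ take $X=\PP^2$. Let $e\geq 1$, $q=p^e$ and $L=k(\PP^2)$. Let $u=f/g\in L$ define the pencil of conics
through four general points. The generic conic has a rational point, so $L=k(u,v)$ for some $v$. Put
$K=k(u,v^q)$. Then $[L:K]=q$, and $e$ is the least integer with $L\subset K^{1/p^e}$.

The field $K$ contains $L^q$, which is the function field of the target $Z\cong\PP^2$ of the $e$-th relative
Frobenius morphism of $\PP^2$. Choose a smooth projective model $X$ of $K$ with a morphism $\gamma:X\ra Z$, and
put $Y=X_L$. As $\PP^2$ is the normalization of $Z$ in $L$, there is a birational morphism $\beta:Y\ra\PP^2$ with
$\rho_L^*\gamma^*\cO_Z(1)=\beta^*\cO(q)$. Let $h$ be the pull-back of a line under $\beta$. Fix an ample divisor
$H_0$ on $X$ and put $H=H_0+N\gamma^*\cO_Z(1)$ with $N\geq 0$. For a fixed torsion-free sheaf $A$ on $Y$ we have
$$\deg A=N\,c_1(A)\cdot h+O(1)\qquad\text{as } N\ra\infty .$$

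Since $T_{\PP^2}(-1)$ is globally generated, there are a $\beta$-exceptional Weil divisor $D$ and a generically
surjective map $\cO_Y(h-D)^{\oplus 3}\ra T_Y$. Hence $\mmin(T_Y)\geq N+O(1)$.

The sheaf $T_{Y/X}$ is the rank-one subsheaf of $T_Y$ of derivations killing $u$. The form
$g\,df-f\,dg\in H^0(\PP^2,\Omega_{\PP^2}(4))$ vanishes only at the base points of the pencil and at the singular
points of its three line pairs. So the kernel of the corresponding map $T_{\PP^2}\ra\cO(4)$ is $\cO(-1)$. It agrees
with $T_{Y/X}$ away from the exceptional locus of $\beta$, whence $\deg T_{Y/X}=-N+O(1)$.

For large $N$ we conclude that $\mmax(\Omega_Y)<0$ and $\mmin(\Omega_{Y/X})>0$. By Theorems 1 and 2 we have
$\fd(X,H)=e$.
\end{proof}

{\bf Example 6.2} We consider the inseparable covers used by Koll\'ar \cite{Ko}. Let $n\geq 2$ and $pd>n+1$, and
let $f$ be a general form of degree $pd$ on $\PP^n$. The section $df$ of $\Omega_{\PP^n}(pd)$ has finitely many
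zeros. So the cover $\pi:X\ra\PP^n$ defined by $z^p=f$ is normal, with
$\omega_X=\pi^*\cO((p-1)d-n-1)$. Let $H=\pi^*\cO(1)$. On a big open subset the cokernel of
$df:\pi^*\cO(-pd)\ra\pi^*\Omega_{\PP^n}$ is a subsheaf of $\Omega_X$ of degree $(pd-n-1)H^n>0$. On the other hand,
$L=k(\PP^n)^{1/p}$ lies between $K$ and $K^{1/p}$, and $X_L\cong\PP^n$. By Theorem 1,
$$\fd(X,H)=1 .$$
Thus $X$ carries Frobenius-destabilized stable vector bundles, and every $E$ with $F^*E$ semistable is strongly
semistable. The variety $X$ is Fano if $(p-1)d\leq n$, and $\omega_X$ is ample if $(p-1)d>n+1$.

\begin{stmt}{Proposition 6.3}
We have $\fd(X,H)=\infty$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\bmin(\Omega_X)>0$; for instance, $X$ is smooth and $\Omega_X$ is ample.
\item[(b)] There is a morphism from $X$ onto a smooth curve $C$ of genus at least $2$.
\end{enumerate}
If moreover $n\geq 2$, then for every $e$ there is a vector bundle $E$ on $X$ such that $F^{e*}E$ is stable and
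$F^{(e+1)*}E$ is not semistable.
\end{stmt}

\begin{proof}
(a) For $e\geq 1$ the sheaf of relative differentials of $F^e$ is $\Omega_X$. So all the extensions $K^{1/p^e}$ are
positive, and $K^+=\Kp$ by Corollary 2.3. If $\Omega_X$ is ample, so are its Frobenius pull-backs, and their nonzero
torsion-free quotients have positive degree. Then $\bmin(\Omega_X)>0$ by Theorem 1.1 (a).

(b) Let $L$ be any extension, and let $j$ be maximal with $k(C)^{1/p^j}\subset L$. Let $C'$ be the normalization of
$C$ in $k(C)^{1/p^j}$. It has the same genus as $C$, and there is a morphism $g:X_L\ra C'$. By the choice of $j$ we
have $k(C')\not\subset L^p$, so the map $g^*\omega_{C'}\ra\Omega_{X_L}$ is generically injective. Hence
$\mmax(\Omega_{X_L})>0$. By \eqref{finite} the field $K^+$ is infinite over $K$.

The last assertion follows from Theorem 1.
\end{proof}

\heading{\S 7 Questions and Remarks.}

\begin{enumerate}
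\item The assumption $n\geq 2$ in Theorem 1 is used only in section 4. The equivalence of (c) and (d), and Theorem
2, also hold for curves, where the depth is $0$ in genus at most $1$ and infinite otherwise. Our construction does
not prove that (a) implies (c) for curves when $e\geq 1$.

\bigskip

\item If $L$ satisfies $\mmax(\Omega_{X_L})\leq 0$, then so does $L^{1/p}$. Hence finiteness of the depth is
unchanged when $X$ is replaced by any of the covers $X_M$. Proposition 6.1 shows that the value of the depth can
change.

\bigskip

\item Suppose that $X$ has finite depth and is not uniruled, and let $Y$ be the cover of Theorem 2. By the
uniruledness criterion of Miyaoka and Mori \cite{MM} we have $\deg\Omega_Y\geq 0$. So $\Omega_Y$ is strongly
semistable of degree $0$. Which smooth varieties of general type have such a cover?

\bigskip

\item If $\mmax(\Omega_X)>0$, Proposition 3.2 gives a Frobenius-destabilized stable reflexive sheaf of rank at most
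$p^n$. On a curve rank $2$ suffices \cite{LasP}, \cite{LP}. What is the least possible rank in higher dimension? In
this connection Langer \cite{La2} has shown that, on a simply connected complex projective variety of dimension at
least $2$, almost all reductions of a fixed vector bundle with stable symmetric square are strongly stable.
\end{enumerate}

\begin{thebibliography}{JRXY}

\bibitem[dJ]{dJ} A. J. de Jong, {\em Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996),
51--93.

\bibitem[Ek]{Ek} T. Ekedahl, {\em Foliations and inseparable morphisms}, Algebraic Geometry, Bowdoin 1985, Proc.
Sympos. Pure Math. 46, Part 2 (1987), 139--149.

\bibitem[Gi]{Gi} D. Gieseker, {\em Stable vector bundles and the Frobenius morphism}, Ann. Sci. \'Ecole Norm. Sup. (4)
6 (1973), 95--101.

\bibitem[Ja]{Ja} N. Jacobson, {\em Galois theory of purely inseparable fields of exponent one}, Amer. J. Math. 66
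(1944), 645--648.

\bibitem[JLR]{JLR} E. Jovinelly, B. Lehmann, E. Riedl, {\em Slope stability for normal varieties}, arXiv:2611.24732.

\bibitem[JRXY]{JRXY} K. Joshi, S. Ramanan, E. Z. Xia, J.-K. Yu, {\em On vector bundles destabilized by Frobenius
pull-back}, Compositio Math. 142 (2006), 616--630.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Nonrational hypersurfaces}, J. Amer. Math. Soc. 8 (1995), 241--249.

\bibitem[La1]{La1} A. Langer, {\em Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[La2]{La2} A. Langer, {\em Stability of vector bundles and reduction mod $p$}, arXiv:2610.14276.

\bibitem[LasP]{LasP} Y. Laszlo, C. Pauly, {\em The Frobenius map, rank 2 vector bundles and Kummer's quartic surface in
characteristic 2 and 3}, Adv. Math. 185 (2004), 246--269.

\bibitem[LP]{LP} H. Lange, C. Pauly, {\em On Frobenius-destabilized rank-2 vector bundles over curves}, Comment. Math.
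Helv. 83 (2008), 179--209.

\bibitem[Mi]{Mi} Y. Miyaoka, {\em Deformations of a morphism along a foliation and applications}, Algebraic Geometry,
Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 1 (1987), 245--268.

\bibitem[MM]{MM} Y. Miyaoka, S. Mori, {\em A numerical criterion for uniruledness}, Ann. of Math. 124 (1986), 65--69.

\bibitem[MR]{MR} V. B. Mehta, A. Ramanathan, {\em Homogeneous bundles in characteristic $p$}, Algebraic Geometry -- Open
Problems (Ravello, 1982), Lecture Notes in Math. 997, Springer (1983), 315--320.

\bibitem[RR]{RR} S. Ramanan, A. Ramanathan, {\em Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984),
269--291.

\bibitem[Su]{Su} X. Sun, {\em Direct images of bundles under Frobenius morphism}, Invent. Math. 173 (2008), 427--447.

\end{thebibliography}

\end{document}
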